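# The pairing gap of a dilute Fermi superfluid beyond the leading linear-in-gap correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature gap of a dilute attractive Fermi gas was recently organized as a trans-series in the coupling $\lambda$ and the Gor'kov–Melik-Barkhudarov gap $x_0$. Only one coefficient beyond the perturbative sector has been fully determined. We obtain three more in closed form. The next linear-in-gap term cancels 29–48% of the leading one for $0.6\le -k_Fa\le1$. The leading quadratic-in-gap coefficient receives contributions from every order of perturbation theory, and their sum is almost eight times the mean-field value. Amplitude and phase fluctuations also generate a term $x_0^2\log|\lambda|$, so the proposed trans-series must be enlarged to include logarithms of the coupling.

## I. Introduction

A spin-1/2 Fermi gas with a zero-range attraction is superfluid at zero temperature. Its excitation gap $\Delta$ is fixed by the scattering length $a$ and the Fermi momentum $k_F$. Define

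$$
\lambda=\frac{2k_Fa}{\pi}<0,\qquad x=\frac{\Delta}{E_F},\qquad x_0=\Big(\frac2e\Big)^{7/3}e^{1/\lambda}.
$$

Gor'kov and Melik-Barkhudarov (GMB) found that $x/x_0\to1$ at weak coupling [1].

Beane, Farrell and Shotwell (BFS) [2], building on Ref. [3], derived from three stated assumptions the expansion

$$
\log x=\sum_{m\ge0}x_0^m\,S_m(\lambda),\qquad S_m=\sum_n c_{n,m}\lambda^n, \tag{1}
$$

where each $S_m$ is a Laurent series. They computed $c_{1,0}=-0.15263\ldots$ and $c_{2,1}=24.32356\ldots$, the latter assuming that higher diagrams do not contribute. Their uncertainty band comes from the unknown coefficients $c_{2,0}$, $c_{3,1}$ and $c_{-2,2}$.

In this Letter we show that

$$
S_1=c_{2,1}\lambda^2+c_{3,1}\lambda^3+O(\lambda^4),\qquad
S_2=\frac{c_{-2,2}}{\lambda^2}+\frac{c_{-1,2}}{\lambda}+c_{\log}\log|\lambda|+O(1),
$$

with

$$
c_{3,1}=c_{2,1}\Big(\frac32+\frac{\pi^2}{8}-2\mathrm G+c_{1,0}\Big)=18.22\ldots, \tag{2}
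$$

$$
c_{-2,2}=-\frac{29}{48}-\frac{7\pi^2}{192}=-0.96399\ldots, \tag{3}
$$

$$
c_{\log}=\frac{131}{16}+\frac{35\pi^2}{96}+\frac{\pi^2}{4}\log2-\frac{21}{8}\zeta(3)=10.340\ldots \tag{4}
$$

Here $\mathrm G$ is Catalan's constant. Since $c_{\log}\ne0$, $S_2$ is not a Laurent series. Our power counting also shows that the BFS value of $c_{2,1}$ is complete.

Like those of BFS, these results concern formal diagrammatic expansions, and the two standard inputs we use are stated in the End Matter. We do not compute $c_{2,0}$ or $c_{-1,2}$.

Several ingredients come from earlier work. Rainer and Serene showed that $T_c/T_F$ corrections to the free energy of superfluid ³He are quadratic in the quasiparticle scattering amplitude [4], and we apply their idea to $S_1$. Kos, Millis and Larkin derived the Gaussian correction to the gap equation and estimated its long-wavelength part to be of order $x^2$ in three dimensions [5]; see also Ref. [6]. Collinear kinematics and its Cooper renormalization are familiar from the nonanalytic thermodynamics of normal Fermi liquids [7]. The factorial growth of ladder diagrams was studied in Ref. [8], and logarithms of the coupling occur in trans-series of two-dimensional large-$N$ models [9]. To our knowledge, Eqs. (2)–(4) are new.

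## II. Gap shift and power counting

We set $M=k_F=1$. Then $x=2\Delta$, the density of states per spin is $N_0=1/2\pi^2$, and

$$
L\equiv\log(1/\Delta)=-1/\lambda+O(1).
$$

At leading power in $\Delta$, the gas is a BCS superfluid of Landau quasiparticles. Its Euclidean Nambu propagator is

$$
\mathcal G=(i\omega-\xi\tau_3-\Delta\tau_1)^{-1},
$$

and its gap $\Delta_0$ is given by $S_0$. The residue and effective mass are $1+O(\lambda^2)$ and do not affect our coefficients.

A further term $\delta\Phi$ in the two-particle-irreducible (2PI) functional shifts the excitation gap by

$$
\delta\log\Delta=-\frac{1}{2N_0\Delta}\frac{\partial\,\delta\Phi}{\partial\Delta}+\frac{\delta\Sigma_{\rm os}}{\Delta}. \tag{5}
$$

Here $\delta\Sigma_{\rm os}$ is the associated self-energy at the minimum of the quasiparticle branch.

The End Matter derives Eq. (5) and classifies the diagrams of all orders. We call a region *local* if all its vertices are within a distance $O(1/k_F)$ of each other, and *extended* otherwise.

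**Table I.** Contributions to $\log\Delta$ through order $x^2$.

| Origin | Size |
|---|---|
| Local: two vertices joined by four soft lines | $\lambda^2x$ |
| Local: all other terms | at most $x^2L$, polynomial in $L$ |
| Extended: rings, including the two-vertex diagram | $x^2L^2,\ x^2L,\ x^2\log L,\ldots$ |
| Extended: two Cooper ladders in crossed channels | $x^2[\text{const}\cdot L+O(1)]$ |
| Fixed density | $-x^2L^2/8+\ldots$ |

The last row follows from the condensation energy $-N_0\Delta^2/2$. Because $\partial\log\Delta_0/\partial\mu\simeq L$, pairing raises the density by $N_0\Delta^2L$. Restoring the density requires $\delta\mu=-\Delta^2L/2$, which gives $\delta\log\Delta=-x^2L^2/8$. Corrections to this term form a power series in $\lambda$.

## III. Systematic expansion of the gap

*Linear order.* The only term linear in $x$ comes from two hard vertices joined by four soft lines. Each vertex is the normal-state scattering amplitude on the Fermi surface.

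After integration over $\xi$, the soft propagators do not depend on direction. To first order in a correction to the amplitude, one vertex is still a contact vertex, so the angular integrals simply average the other. The equal-spin amplitude is antisymmetric and averages to zero. The averaged vertex is therefore again a contact interaction. This also holds for $\delta\Sigma_{\rm os}$, which is independent of the external direction and can be averaged over it.

SI A gives the averaged coupling,

$$
\bar\lambda=\lambda+\Big(\frac34+\frac{\pi^2}{16}-\mathrm G\Big)\lambda^2+O(\lambda^3). \tag{6}
$$

The soft integrals are those that define $c_{2,1}$, so

$$
\delta\log x=\big[c_{2,1}\bar\lambda^2+O(\lambda^4)\big]x.
$$

Substituting $x=x_0(1+c_{1,0}\lambda+\ldots)$ gives Eq. (2).

*Quadratic order: the leading term.* A Cooper ladder carrying momentum $q=\Delta e^w$ sums, at leading logarithmic order, to

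$$
V(w)=\frac{\lambda}{1+\lambda(L-w)}. \tag{7}
$$

In SI B we find that the leading logarithms of $\Phi$ at order $\Delta^4$ are

$$
\Phi_4=N_0\Delta^4\int_0^L dw\,\Big[w^3\Big(V^2+\lambda V+\frac{\lambda^2}{2}\Big)-\frac{\pi^2}{8}w^4\lambda V(V+\lambda)\Big]. \tag{8}
$$

Expanding at fixed $\Delta$ gives $\Phi_4=N_0\Delta^4L^2\sum_{n\ge2}b_n(-\lambda L)^n$, where $b_2=5/8$ and

$$
b_n=\frac{6}{(n-1)(n+1)(n+2)}+\frac{3\pi^2}{(n-2)n(n+1)(n+2)},\qquad n\ge3.
$$

The power of $L$ at order $x^2$ is thus unbounded. This is the kind of tower that the third assumption of BFS excludes.

On the solution of the gap equation, $\lambda=-1/L$ and $V=-1/w$ to this accuracy. Hence

$$
\frac{\Phi_4}{N_0\Delta^4L^2}=\frac12+\frac13+\frac18+\frac{\pi^2}{24}+\frac{\pi^2}{32}=\frac{23}{24}+\frac{7\pi^2}{96}.
$$

Derivatives of logarithms and the term $\delta\Sigma_{\rm os}$ carry one logarithm fewer, so Eq. (5) reduces to $-2\Phi_4/N_0\Delta^2$. Adding the fixed-density term gives

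$$
c_{-2,2}=-\frac18-\frac12\Big(\frac{23}{24}+\frac{7\pi^2}{96}\Big),
$$

which is Eq. (3).

*Quadratic order: the logarithm.* Beyond leading logarithms, the Cooper denominators no longer cancel against powers of $w$ in the numerator. A remainder proportional to $1/w$ integrates to $\log L=-\log|\lambda|+O(\lambda)$.

The coefficient of $1/w$ at order $\lambda^0$ is found by taking $\lambda\to0$ at fixed $q/\Delta$. Only the $s$-wave Cooper interaction survives this limit, so only the amplitude and phase modes contribute. Both terms of Eq. (5) are now needed. SI C evaluates them and obtains Eq. (4).

## IV. Gap prediction

**Table II.** Contributions to $\log(x/x_0)$.

| $-k_Fa$ | $c_{1,0}\lambda$ | $c_{2,1}\lambda^2x_0$ | $c_{3,1}\lambda^3x_0$ | $c_{-2,2}x_0^2/\lambda^2$ |
|---|---|---|---|---|
| 0.6 | 0.058 | 0.127 | −0.036 | −0.008 |
| 0.8 | 0.078 | 0.433 | −0.165 | −0.017 |
| 1.0 | 0.097 | 1.001 | −0.478 | −0.025 |

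BFS noted that both of their corrections raise the gap, whereas Monte Carlo and experimental results near $-k_Fa=1$ lie at or below the GMB value. The $c_{3,1}$ term, which dominated their uncertainty for $-k_Fa>0.76$, lowers the gap. It reduces the discrepancy but does not remove it.

The last column shows only the asymptotically leading part of $S_2$. At these couplings the logarithm is numerically larger, and $c_{-1,2}$ may also matter.

## V. Outlook

We have determined two of the three coefficients in the BFS error budget and shown that the expansion requires $\log|\lambda|$ at order $x_0^2$. The third coefficient, $c_{2,0}$, is a normal-state quantity. Computing $c_{-1,2}$ requires the local regions and crossed ladders of Table I, together with the rings at the next logarithmic order.

## References

1. L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP **13**, 1018 (1961).
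2. S. R. Beane, R. C. Farrell and C. P. Shotwell, arXiv:2610.20434.
3. S. R. Beane, Z. Capatti and R. C. Farrell, arXiv:2407.20168.
4. D. Rainer and J. W. Serene, Phys. Rev. B **13**, 4745 (1976); J. W. Serene and D. Rainer, Phys. Rep. **101**, 221 (1983).
5. Š. Kos, A. J. Millis and A. I. Larkin, Phys. Rev. B **70**, 214531 (2004).
6. S. Fischer, M. Hecker, M. Hoyer and J. Schmalian, Phys. Rev. B **97**, 054510 (2018).
7. A. V. Chubukov, D. L. Maslov and A. J. Millis, Phys. Rev. B **73**, 045128 (2006); A. V. Chubukov and D. L. Maslov, Phys. Rev. B **76**, 165111 (2007).
8. M. Mariño and T. Reis, arXiv:1905.09569.
9. M. Beneke, V. M. Braun and N. Kivel, Phys. Lett. B **443**, 308 (1998).
10. M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).
11. R. Shankar, Rev. Mod. Phys. **66**, 129 (1994); J. Polchinski, arXiv:hep-th/9210046.
12. P.-L. Taillat and H. Kurkjian, arXiv:2607.07041.
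13. A. J. Leggett, Phys. Rev. **147**, 119 (1966).

## End Matter

We use two standard inputs, on which BFS also rely.

1. The small-$\Delta$ expansion of a diagram is the sum over its momentum regions [10].
2. At leading power in energy, the only infrared logarithm of a normal-state vertex is the Cooper logarithm of a small pair momentum [11].

**Gap shift.** The leading gap equation fixes $F/\Delta$, where

$$
F=-\tfrac12\int_k\mathrm{tr}\,\tau_1\mathcal G=N_0\Delta\,(\text{const}-\log\Delta).
$$

Since $\partial_\Delta\mathcal G=\mathcal G\tau_1\mathcal G$, a self-energy insertion changes $F$ by

$$
-\tfrac12\int_k\mathrm{tr}\,\delta\Sigma\,\partial_\Delta\mathcal G=-\tfrac12\,\partial_\Delta\delta\Phi .
$$

Holding $F/\Delta$ fixed gives the first term of Eq. (5). The second term is the first-order shift of the pole.

**Local regions.** Call a line soft if $|\omega|,|\xi|\lesssim\Lambda$, where $\Delta\lesssim\Lambda\ll1$, and shrink the hard subgraphs to vertices. In position space a soft line is $O(\Lambda/(1+r))$ and oscillates as $e^{\pm ir}$. It is cut off at distances and times of order $1/\Lambda$.

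Each line of a local graph therefore gives $\Lambda$, and each relative time gives $1/\Lambda$. A graph with $n$ soft loops and $j$ extra factors of $\omega$ or $\xi$ is $O(\Lambda^{n+j})$.

One-vertex graphs are products of tadpoles $\int d\omega\,d\xi\,\omega^p\xi^{p'}\mathcal G$. Normal tadpoles require $p+p'$ odd and give even powers of $\Delta$. Anomalous tadpoles require $p$ and $p'$ even and give odd powers, but they occur in pairs. These graphs have no $\Delta^3$ term.

Their self-energies do not shift the pole at relative order $x$ either. They are polynomials in $\omega$, $\xi$ and $\Delta$, up to powers of $L$. The unit component is odd in $\omega$ and even in $\Delta$, and the $\tau_1$ component has the opposite parities. Every quadratic term is therefore proportional to $\tau_3$ or to $\xi$. At first order it moves the minimum of the dispersion without changing its value.

A 2PI graph with two or more vertices has $n\ge3$. Equality holds only for two vertices joined by four lines, so this is the only local $\Delta^3$ term.

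A vertex with $2k$ legs is $O(\lambda^{k-1})$, and $\sum(k-1)=n-1$. Each loop supplies at most one logarithm. Local terms at order $\Delta^4$ are thus polynomials in $L$ of size at most $\lambda^{n-1}L^n=O(L)$. The same count applies to the reducible graphs that arise on iterating Eq. (5).

**Extended regions.** Suppose the vertices form $v\ge2$ clusters at mutual distances $R$, with $1\ll R\lesssim1/\Lambda$, joined by $l$ lines. Two-particle irreducibility requires at least four lines per cluster, so $l\ge2v$. Ignoring oscillations, the region has size

$$
\Lambda^{l-v+1}R^{3(v-1)-l}=\Lambda^4(\Lambda R)^{v-3}(\Lambda/R)^{l-2v}.
$$

Soft loops within a cluster cost further powers of $\Lambda$.

For $v=2$ and $l=4$ the size is $\Lambda^3/R$. This is the convergent tail of the local $\Delta^3$ term, and its cutoff at $R\sim1/\Lambda$ matters only at order $\Lambda^4$. All other extended regions are at most $O(\Lambda^4)$. The linear sector is therefore exhausted by the two-vertex graph.

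Reaching $\Lambda^4$ requires four lines per cluster. It also requires a constant phase, since oscillations cost a positive power of $1/R$. The distances between distinct pairs of clusters are linearly independent functions, so each pair must be joined by an even number of lines with cancelling phases. The graph is then a ring of bubbles, or two clusters joined by four lines.

In a ring of three or more clusters in general position, only the ring channel has small momentum. By input 2, further logarithms can come only from Cooper ladders in that channel, and these give rings again.

For two clusters, all four momenta are collinear and two channels have small momentum. The clusters can then be Cooper ladders in different channels. These crossed ladders are the only remaining case and are treated in SI B.3.

## Supplementary information

### A. Average of the scattering amplitude

Let $s$ be the pair momentum and $t$ the momentum transfer in the crossed particle–hole channel. Through second order, the opposite-spin amplitude on the Fermi surface is [12, Eqs. (II.26), (II.27) and (II.30)]

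$$
N_0A_{\uparrow\downarrow}=\lambda+\lambda^2(f_{pp}+f_{ph}),
$$

$$
f_{pp}=1-\sin\theta\,\mathrm{artanh}(\sin\theta),\qquad
f_{ph}=\frac12+\frac{1-z^2}{2z}\,\mathrm{artanh}\,z,
$$

where $s=2\cos\theta$ and $t=2z$.

The sum of two random unit vectors has density proportional to $1/s$ in $d^3s$. Momentum conservation therefore gives the measure $d^3s/s^2\propto ds$. So $s$ is uniform on $[0,2]$, and by symmetry so is $t$.

Using $\int_0^1\mathrm{artanh}\,z\,dz/z=\pi^2/8$ and $\int_0^1z\,\mathrm{artanh}\,z\,dz=1/2$, we find

$$
\bar f_{ph}=\frac14+\frac{\pi^2}{16}.
$$

The integral of $\mathrm{artanh}(\sin\theta)$ over $[0,\pi/2]$ is $2\mathrm G$. With an extra weight $\cos2\theta$ it is $-1$, by parts. Hence

$$
\bar f_{pp}=1-\int_0^{\pi/2}\sin^2\theta\,\mathrm{artanh}(\sin\theta)\,d\theta=\frac12-\mathrm G.
$$

Adding the two averages gives Eq. (6).

### B. Leading logarithms at order $\Delta^4$

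#### 1. The two-vertex diagram

With $g=4\pi a$, this diagram is $\Phi^{[2]}=-\frac{g^2}{2}\int d\tau\,d^3r\,[\det\mathcal G(r,\tau)]^2$. Integrating over time and angles gives

$$
\Phi^{[2]}=-\frac{N_0\lambda^2}{64}\int d^4\xi\,\frac{\mathcal L\,C_{12}C_{34}}{E_1+E_2+E_3+E_4},\qquad
C_{ij}=1-\frac{\xi_i\xi_j+\Delta^2}{E_iE_j}.
$$

Here $E_i=\sqrt{\xi_i^2+\Delta^2}$, and $\mathcal L$ is the length of the allowed interval of pair momenta [2]. In terms of the magnitudes $p_i\simeq1+\xi_i$,

$$
\begin{aligned}
\mathcal L&=\min(p_1+p_2,\,p_3+p_4)-\max(|p_1-p_2|,\,|p_3-p_4|)\\
&=2+\tfrac12\sum_i\xi_i-\tfrac12\big(|X_2|+|X_3|+|X_4|\big)+O(\xi^2),
\end{aligned}
$$

where $X_j=2(\xi_1+\xi_j)-\sum_i\xi_i$. With all momenta incoming, the kink $|X_j|$ belongs to the collinear configuration $\mathbf p_1=\mathbf p_j$.

The constant $2$ checks the normalization of Eq. (5). It gives

$$
-\tfrac12N_0\lambda^2\Delta^3\,\mathrm{FP}\!\int_0^\infty(K_1^2-K_0^2)^2\,dz,
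$$

where $K_n(z)$ are modified Bessel functions and FP denotes the finite part. Integration by parts with $[z^2(K_1^2-K_0^2)]'=-2zK_0^2$ turns the integral into $\frac43J_A$, where $J_A=\mathrm{FP}\int K_0^2(K_0^2-K_1^2)\,dz$. The first term of Eq. (5) is then $\frac12J_A\lambda^2x$, as BFS found.

The term $\sum_i\xi_i$ is odd and drops out. A kink gives $\Delta^4L^4$ only if all four integrations are logarithmic. Write the largest energy as $\Delta e^w$ and expand $C_{12}C_{34}$ in explicit powers of $\Delta^2$.

(i) In the term $\Delta^4/E_1E_2E_3E_4$ we have $|X_j|/\sum E\to1$. Each kink contributes

$$
\frac{N_0\lambda^2\Delta^4}{128}(2L)^4=\frac12N_0\lambda^2\Delta^4\int_0^Lw^3\,dw. \tag{B1}
$$

(ii) In the term $-2\Delta^2(1-\xi_1\xi_2/E_1E_2)/E_3E_4$, a logarithm from a smaller energy $\xi_1$ or $\xi_2$ costs a factor $\Delta^2$. One of these two must therefore be the largest. The four choices of label and sign are equivalent, so take $\xi_2>0$. Expanding $|X_j|/\sum E$ produces

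$$
\frac1{\xi_2}\Big(1-\frac{\xi_1}{E_1}\Big)(\pm\xi_1-E_1).
$$

The lower sign applies to $X_3$ and $X_4$. It gives $-\Delta^2/E_1\xi_2$, and each of these kinks again contributes (B1). The upper sign applies to $X_2$. It has no $\Delta^2/|\xi_1|$ tail, so this kink gives no $L^4$.

(iii) In the term without an explicit $\Delta^2$, logarithms from all three smaller energies would cost $\Delta^6$.

There are five copies of (B1), so

$$
\Phi^{[2]}_4=\tfrac58N_0\lambda^2\Delta^4L^4. \tag{B2}
$$

#### 2. Rings

Let a ring carry frequency $\omega>0$ and momentum $q\ll1$. Denote the component of $\mathbf q$ along the Fermi velocity by $\kappa$, and define

$$
Q^2=\omega^2+\kappa^2=4\Delta^2\sinh^2\alpha,\qquad \langle f\rangle=\frac1q\int_0^qf\,d\kappa,
$$

$$
m_+=\alpha\coth\alpha,\qquad m_-=\alpha\tanh\alpha,\qquad
B=\frac12\int_0^1\frac{dz}{\Delta^2+z(1-z)Q^2}=\frac{2m_-}{Q^2}.
$$

In units of $2N_0$, the standard amplitude, phase, density and spin kernels [5,13] are

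$$
M_\pm=\log\frac{\Delta}{\Delta_0}+\langle m_\pm\rangle,
$$

$$
P_\rho=\Big\langle\frac{\kappa^2+2\Delta^2\omega^2B}{Q^2}\Big\rangle-\frac{\Delta^2\omega^2\langle B\rangle^2}{M_-},\qquad
P_s=\Big\langle\frac{\kappa^2}{Q^2}\big(1-2\Delta^2B\big)\Big\rangle .
$$

The last term of $P_\rho$ is density–phase mixing. At $\Delta=\Delta_0$ it makes $P_\rho$ vanish for $q=0$, as number conservation requires.

Rings with three or more vertices are generated by

$$
\Phi_{\rm ring}=\frac12\int_Q\big[\log(M_+M_-)+\log(1+\lambda P_\rho)+3\log(1-\lambda P_s)\big], \tag{B3}
$$

where $\int_Q=(2\pi^3)^{-1}\int_0^\infty d\omega\int q^2dq$. The one-vertex term of (B3) is local. Its two-vertex term must be replaced by $\Phi^{[2]}$.

Count logarithms and $1/\lambda$ as having degree one. The $\Delta$-dependent part of a bubble has degree at most one, and each such bubble comes with a vertex $\lambda$ or $V$ of degree $-1$. The integrand therefore has degree at most zero. Normal-state particle–hole bubbles, nonlogarithmic parts of the normal Cooper bubble and $O(\lambda^2)$ vertex corrections all lower the degree. In $\delta\Sigma_{\rm os}$ there is one more vertex than there are bubbles, which also lowers it.

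An $L^2$ term thus needs two logarithmic integrations. These occur for $\Delta\ll\omega\ll q\ll1$, from terms of the form $\Delta^4T/(\omega q^3)$.

Put $u=\log(\omega/\Delta)$ and $w=\log(q/\Delta)$. To leading logarithms, $\langle B\rangle=J_0+\Delta^2J_1+\ldots$ and

$$
J_0\simeq\frac{\pi u}{\omega q}-\frac{2w}{q^2},\qquad
J_1\simeq-\frac{\pi u}{\omega^3q},\qquad
M_\pm\simeq-\frac1V\pm\Delta^2J_0 .
$$

The $\Delta^2$ term of the first average in $P_\rho$ is $\pi u/\omega q$. That of $P_s$ is $-\pi u/\omega q+4w/q^2$. The $\Delta^4$ term of a single bubble contains no $1/(\omega q^3)$. The complete list is therefore:

| Term of (B3) | Relevant coefficient of $\Delta^4$ | Contribution to $T$ |
|---|---|---|
| $\frac12\log(M_+M_-)$ | $-\frac12V^2J_0^2$ | $2\pi V^2uw$ |
| $\frac12\lambda P_\rho$ | $\frac12\lambda\omega^2(2VJ_0J_1-V^2J_0^3)$ | $2\pi\lambda Vuw-\frac12\pi^3\lambda V^2u^3$ |
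| $-\frac14\lambda^2P_\rho^2$ | $-\frac12\lambda^2(\pi u/\omega q)\,V\omega^2J_0^2$ | $-\frac12\pi^3\lambda^2Vu^3$ |
| $-\frac34\lambda^2P_s^2$ | $-\frac34\lambda^2(\pi u/\omega q-4w/q^2)^2$ | $6\pi\lambda^2uw$ |

These enter through

$$
\Phi_4=\frac{\Delta^4}{2\pi^3}\int_0^Ldw\int_0^wdu\,T.
$$

The two-vertex part of the table is $10\pi\lambda^2uw$, which integrates to exactly twice (B2). This is the expected overcounting, since each collinear configuration has small momentum in two channels. Subtracting $5\pi\lambda^2uw$ and integrating over $u$ gives Eq. (8).

#### 3. Crossed ladders

Near a collinear configuration, the two small channel momenta $\mathbf s$ and $\mathbf t$ lie in the plane normal to the common axis. They satisfy $\mathbf s\cdot\mathbf t=X$, where $X$ is the corresponding kink variable.

Let $A(s,t)$ be the product of the two vertices. The measure $d^2s\,d^2t\,\delta(\mathbf s\cdot\mathbf t-X)$ gives a weight proportional to

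$$
\int_{|X|}\frac{dp\,\rho(p)}{\sqrt{1-X^2/p^2}},\qquad
\rho(p)=\int_p^1\frac{ds}{s}\,A(s,p/s).
$$

By analytic continuation,

$$
\int_1^\infty z^\epsilon(1-z^{-2})^{-1/2}dz=\frac{\pi\epsilon}{2}+O(\epsilon^2).
$$

The nonanalytic part of the weight is therefore $\frac\pi2|X|\,d\rho/d\log p$, plus higher derivatives. Comparison with $A=\lambda^2$ shows that running vertices replace $\lambda^2$ in each kink by

$$
W=-\frac{d\rho}{d\log p}\Big|_{p=|X|}.
$$

In cases (i) and (iii), both vertices group the lines into the same Cooper pairs. For case (i), two kinks then have $W=V^2$ and one has $W=\lambda^2$. In case (ii), the pairs are $(13)(24)$ at one vertex and $(14)(23)$ at the other, so $X_3$ and $X_4$ have $W=\lambda V$. Inserting these weights in (B1) independently reproduces the $w^3$ term of Eq. (8).

Crossed ladders occur only at the kink $X_2$ of case (ii). There $A=V(s)V(t)$, and with $w=\log(p/\Delta)$,

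$$
\rho=\frac{2\log(L/w)}{L+w}.
$$

This is the kink whose four-logarithm coefficient vanishes. Its largest terms are $\int w^2W\,dw$, $\int w^3W'\,dw$, and their analogues with more derivatives. Rescaling $w$ by $L$ shows that each is a constant times $L$, up to $O(1)$. Terms with one fewer power of $w$ are $O(1)$, and the rest vanish as $L\to\infty$. Crossed ladders therefore affect neither $c_{-2,2}$ nor $c_{\log}$.

### C. The coefficient of the logarithm

#### 1. Gaussian correction to the excitation gap

The amplitude and phase modes couple through $\tau_1$ and $\tau_2$, with propagators $1/(2N_0M_\pm)$. At the pole, the external line has energy $\Delta$, $\xi=0$ and $\tau_1=1$. The expectation values of $\tau_1\mathcal G\tau_1$ and $\tau_2\mathcal G\tau_2$ in this state are, respectively,

$$
-\frac{2\Delta+i\omega}{Q^2-2i\omega\Delta},\qquad -\frac{i\omega}{Q^2-2i\omega\Delta}.
$$

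Their real parts give the second term of Eq. (5). The first term follows from $\frac12\int_Q\log(M_+M_-)$ and $\Delta\partial_\Delta M_\pm=\langle1-Q\partial_Qm_\pm\rangle$.

From now on we measure $\omega$, $\kappa$ and $q$ in units of $\Delta$. The sum of the two terms is

$$
\delta\log\Delta=\frac{\Delta^2}{\pi}\int^{\sim1/\Delta}q^2dq\int_0^\infty d\omega\sum_\pm\frac{\langle n_\pm\rangle}{\langle m_\pm\rangle}, \tag{C1}
$$

$$
n_+=-\frac{\kappa^2}{Q^4+4\omega^2}-\frac{m_-}{Q^2},\qquad
n_-=\frac{\omega^2}{Q^4+4\omega^2}+\frac{m_--1}{Q^2+4}.
$$

The two terms of $n_-$ cancel for $\kappa=0$ and $\omega\to0$, as they must for a uniform phase rotation.

For large $Q$, with $\ell=\log Q$,

$$
m_\pm=\ell+\frac{1\pm2\ell}{Q^2}+\ldots,\qquad
n_\pm=-\frac{\kappa^2}{Q^4}\mp\frac{\ell}{Q^2}+n_\pm^{(1)}+\ldots,
$$

$$
n_+^{(1)}+n_-^{(1)}=\frac{4(1-\ell)}{Q^4}+\frac{4\omega^2(\kappa^2-\omega^2)}{Q^8}. \tag{C2}
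$$

In this section let $w=\log q-1$. At large $q$, the $\omega$ integral in (C1) has the form $\sum_{k\ge1}s_k(w)/q^k$.

The terms $s_1$ and $s_2$ give exponential integrals, which generate ladder series in $S_0$ and $S_1$. Replacing those integrals by the Borel sums of their series changes only the constant term of $S_2$.

Let $\sigma$ be the coefficient of $1/w$ in $s_3$. Then (C1) contains $(\sigma\Delta^2/\pi)\log L$, so

$$
c_{\log}=-\frac{\sigma}{4\pi}. \tag{C3}
$$

We split $\sigma=\sigma_1+\sigma_2+\sigma_3$ into contributions from $\omega\sim1$, $1\ll\omega\ll q$ and $\omega\sim q$.

#### 2. The region $\omega\ll q$

Define $\mu_\pm=\int_0^\infty(m_\pm-\log\kappa)\,d\kappa$ and $\nu_\pm=\int_0^\infty n_\pm\,d\kappa$. Up to terms of order $q^{-4}$,

$$
\langle m_\pm\rangle=w+\frac{\mu_\pm}{q}-\frac{1+\omega^2/2\pm2(w+2)}{q^2},\qquad
\langle n_\pm\rangle=\frac{\nu_\pm}{q}+\frac{1\pm(w+2)}{q^2}.
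$$

The coefficient of $q^{-3}$ in $\sum_\pm\langle n_\pm\rangle/\langle m_\pm\rangle$ is

$$
h(\omega)=\sum_\pm\Big\{\frac{\nu_\pm\mu_\pm^2}{w^3}+\frac{\nu_\pm[1+\omega^2/2\pm2(w+2)]-\mu_\pm[1\pm(w+2)]}{w^2}\Big\}.
$$

Its $1/w$ coefficient is the $\kappa$ integral of

$$
2(n_+-n_-)-(m_+-m_-)=-\frac{2Q^2}{Q^4+4\omega^2}-\frac{6m_-}{Q^2}-\frac{2(m_--1)}{Q^2+4}.
$$

Over a quarter disc of radius $Q=2\sinh\alpha$ in the $(\omega,\kappa)$ plane, this integrates to

$$
\frac\pi2\big[-2\alpha-3\alpha^2-(\alpha^2-2\alpha\tanh\alpha)\big]\to-2\pi\log^2Q .
$$

The leading tail, $-8\ell/Q^2$, is isotropic. For the strip $\omega<\Omega$ we can therefore set $Q=\Omega/\cos\theta$ and average over $\theta$. This gives $-2\pi[\log^2(2\Omega)+\pi^2/12]$. We define the finite part by dropping powers of $\Omega$ and of $\log2\Omega$, so

$$
\sigma_1=-\frac{\pi^3}{6}.
$$

For $\omega\gg1$, put $U=\log2\omega$. Equation (C2) gives

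$$
\mu_\pm=\frac{\pi\omega}{2}+\frac{\pi(1\pm2U)}{2\omega}+\ldots,\qquad
\nu_\pm=-\frac{\pi(1\pm2U)}{4\omega}+\ldots,
$$

and the $\omega^{-3}$ term of $\nu_++\nu_-$ is $\pi(1-U)/\omega^3$. The coefficient of $1/\omega$ in $h$ is then

$$
\mathcal R(U)=-\frac{\pi}{w^2}\Big(4Uw+\frac{17}{2}U+1\Big)-\frac{\pi^3}{w^3}\Big(U^2+\frac U4\Big).
$$

The interval $1/2<\omega<q/2$ contributes $\int_0^{w+1}\mathcal R\,dU$, whose $1/w$ coefficient is

$$
\sigma_2=-\frac{23\pi}{2}-\frac{9\pi^3}{8}.
$$

#### 3. The region $\omega\sim q$

Set $y=\omega/q$, $\eta=\kappa/q$ and $r^2=y^2+\eta^2$, so that $\ell=w+1+\log r$. By (C2), the $q^{-4}$ term of the integrand is

$$
\frac{4}{\langle\ell\rangle}\Big\langle\frac{1-\ell}{r^4}+\frac{y^2(\eta^2-y^2)}{r^8}\Big\rangle
+\frac{2\langle\eta^2/r^4\rangle\langle r^{-2}\rangle+4\langle\ell/r^2\rangle^2}{\langle\ell\rangle^2}.
$$

Let $\varphi=\mathrm{arccot}\,y$ and $C(\varphi)=\int_0^\varphi\log(2\cos\psi)\,d\psi$. Then

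$$
\langle\ell\rangle=w+D,\qquad D=\tfrac12\log(1+y^2)+y\varphi,
$$

$$
\langle\ell/r^2\rangle=\frac{\varphi\,(w+1+\log2y)-C}{y}.
$$

The $1/w$ coefficient of the integrand is $T_a+T_b+T_c$, with

$$
T_a=4\Big\langle\frac{y^2(\eta^2-y^2)}{r^8}-\frac{\log r}{r^4}\Big\rangle,\qquad
T_b=4D\langle r^{-4}\rangle,\qquad
T_c=\frac{8Y}{y^2}-\frac{8\varphi^3}{y},
$$

where $Y=\varphi^2(1+C')-\varphi C$.

The integrals below run over $0<y<\infty$. To match the preceding region, they are finite parts that drop powers of the lower cutoff $y$ and of $\log2y$.

*The term $T_a$.* Integrate over $y$ first. The $r^{-8}$ term gives zero. For the other term, differentiate

$$
\int dy\,\langle r^{\epsilon-4}\rangle=\frac\pi4\,\frac{1+\epsilon(\log2-\frac12)}{\epsilon-2}+O(\epsilon^2)
$$

at $\epsilon=0$. This gives

$$
\int T_a\,dy=\frac\pi2\log2 .
$$

*The term $T_b$.* Use $dD/dy=\varphi$ and $4\langle r^{-4}\rangle=\frac{d}{dy}(\varphi-1/y-\varphi/y^2)$. Integration by parts leaves the boundary constant $-\pi/4$ and the integrals

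$$
\int\varphi^2dy=\pi\log2,\qquad \int\frac{\varphi}{y}\,dy=\frac\pi2\log2,\qquad \int\frac{\varphi^2}{y^2}\,dy=-\pi .
$$

Hence

$$
\int T_b\,dy=-\frac{5\pi}{4}-\frac\pi2\log2 .
$$

*The term $T_c$.* Write $\int Y\,dy/y^2=\int_0^{\pi/2}Y\sec^2\varphi\,d\varphi$ and integrate by parts. The boundary constant is $-3\pi/2$, and

$$
Y'=2\varphi+(\varphi C'-C)-\varphi^2\tan\varphi .
$$

Using $C''=-\tan\varphi$, the three remaining integrals are

$$
\int\varphi\tan\varphi\,d\varphi=0,\qquad
\int\varphi^2\tan^2\varphi\,d\varphi=-\pi-\frac{\pi^3}{24},
$$

$$
\int(\varphi C'-C)\tan\varphi\,d\varphi=-\frac12\int C'^2\,d\varphi=-\frac{\pi^3}{48}.
$$

Thus $\int Y\,dy/y^2=-5\pi/2-\pi^3/48$.

The Fourier series of $\log\tan\varphi$ gives

$$
\int\frac{\varphi^3}{y}\,dy=\frac{\pi^3}{8}\log2-3\int_0^{\pi/2}\varphi^2\log\tan\varphi\,d\varphi=\frac{\pi^3}{8}\log2-\frac{21\pi}{16}\zeta(3).
$$

Adding the integrals of $T_a$, $T_b$ and $T_c$,

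$$
\sigma_3=-\frac{85\pi}{4}-\frac{\pi^3}{6}-\pi^3\log2+\frac{21\pi}{2}\zeta(3).
$$

#### 4. Result

The three regions sum to

$$
\sigma=-\frac{131\pi}{4}-\frac{35\pi^3}{24}-\pi^3\log2+\frac{21\pi}{2}\zeta(3).
$$

Substitution in Eq. (C3) gives Eq. (4).
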